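\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{ConstructionA}{Construction A}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\fh}{\mathrm{fh}}
\newcommand{\N}{\mathbf{N}}
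\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\fkM}{\mathfrak{M}}
\newcommand{\fkS}{\mathfrak{S}}
\newcommand{\fkU}{\mathfrak{U}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}

\begin{document}

\title{The prismatic Herr complex via a four-point identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du and Zhao attach an explicit three-term complex to a crystalline or
semistable $\Z_p$-lattice, and compare its first cohomology with the local
Bloch--Kato condition. We give a short proof of their theorem. The
subscript-zero condition that defines the complex implies a four-term identity
on the fourfold self-product of the Breuil--Kisin prism, and merging two
vertices turns this identity into the \v{C}ech cocycle condition. Cocycles of
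the complex are therefore extensions of prismatic $F$-crystals, and the
comparison comes down to a lemma on ideals of $W(k)[[u]]$. The proof needs no
continuity argument for group actions and quotes no exactness theorem for the
Breuil--Kisin functor. The same identity also gives Du and Zhao's descriptions
of prismatic and syntomic cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
\textbf{Local conditions above $p$.}
Selmer groups are cut out of global Galois cohomology by local conditions, and
for a $p$-adic representation the delicate ones sit above $p$. Let $K$ be a
$p$-adic field as in Section~\ref{sec:notation}, let
$\star\in\{\cris,\st\}$, and let $T$ be a $G_K$-stable $\Z_p$-lattice in a
representation of type $\star$. The local condition of Bloch and Kato
\cite{BK90} and its semistable variant are
\[
H^1_\star(K,T)=\Ker\bigl(H^1(K,T)\longrightarrow
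H^1(K,\mathbf B_\star\otimes_{\Z_p}T)\bigr).
\]
Thus $H^1_\cris=H^1_f$, and $H^1_\star(K,T)$ consists of the extensions of
$\Z_p$ by $T$ that are again of type $\star$. Herr \cite{Her98} computed all of
Galois cohomology by a three-term complex. Du and Zhao \cite{DZ26} recently
found a complex of the same shape for $H^1_\star$.

\begin{ConstructionA}[Du--Zhao]
Let $\fkM$ be the Breuil--Kisin module of $T$ over $\fkS=W(k)[[u]]$, and let
$A^{(2)}_\cris\subset A^{(2)}_\st\subset A_{\inf}$ be the period rings of
Du--Liu. The element $\tau$ acts semilinearly on
$A^{(2)}_\st\otimes_\fkS\fkM$ (see Section~\ref{sec:crystals}). Let
\[
N_\star\subset A^{(2)}_\star\otimes_\fkS\fkM,
\qquad
N^\fh_\star\subset A^{(2)}_\star\otimes_\fkS\fkM[1/E]
\]
be the groups of solutions $z$ of the \emph{subscript-zero condition}
\begin{equation}\label{eq:zero}
(g\otimes1)z=\sum_{j=0}^{\chi(g)-1}\tau^jz
\qquad\text{for all $g\in H_K$ with $\chi(g)\in\Z_{>0}$}.
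\end{equation}
The \emph{localized prismatic Herr complex}, in degrees $0,1,2$, is
\begin{gather*}
\calC^{\star,\fh}_{\varphi,\tau}(T)=
\bigl[\fkM\xrightarrow{d^0}\fkM[1/E]\oplus N_\star
\xrightarrow{d^1}N^\fh_\star\bigr],\\
d^0m=\bigl((\varphi-1)m,(\tau-1)m\bigr),\qquad
d^1(\lambda,\mu)=(\tau-1)\lambda-(\varphi-1)\mu.
\end{gather*}
For effective $\fkM$ it has the subcomplex
$\calC^\star_{\varphi,\tau}(T)=[\fkM\to\fkM\oplus N_\star\to N_\star]$.
\end{ConstructionA}

Our purpose is to give a short proof of their main theorem.

\begin{theoremA}[{\normalfont cf.\ \cite[Theorem~A]{DZ26}}]
Let $T$ be a lattice of type $\star\in\{\cris,\st\}$.
\begin{enumerate}
\item There are a natural isomorphism
$H^0(\calC^{\star,\fh}_{\varphi,\tau}(T))\simeq H^0(K,T)$ and a natural
injection
\[
\rho\colon H^1\bigl(\calC^{\star,\fh}_{\varphi,\tau}(T)\bigr)
\longrightarrow H^1_\star(K,T).
\]
\item The map $\rho[1/p]$ is bijective.
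\item The map $\rho$ is bijective if all Hodge--Tate weights of $T$ are
$\leq0$. More generally, it is bijective if they are all $\leq h$ for an
integer $h$ with $0\leq eh<p-1$, where $e$ is the absolute ramification index.
\item If $\fkM$ is effective, then
$\calC^\star_{\varphi,\tau}(T)\to\calC^{\star,\fh}_{\varphi,\tau}(T)$ is an
isomorphism on $H^0$ and $H^1$.
\end{enumerate}
\end{theoremA}

The theorem in \cite{DZ26} has $h=0$ in (3); the wider range costs nothing in
our proof. Surjectivity fails for $K=\Q_p(\zeta_p)$ and $T=\Z_p(-1)$, where
$eh=p-1$ (see \cite[Example~6.21]{DZ26}).

\medskip\noindent
\textbf{The four-point identity.}
The ring $A^{(2)}_\star$ is a self-product of the Breuil--Kisin prism, so
$z\in A^{(2)}_\star\otimes\fkM$ behaves like a function of two points. It has a
value $z(a,b)$ at each pair of integers, and \eqref{eq:zero} says that
\[
z(a,b)=\sum_{a\leq j<b}z(j,j+1)
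\qquad\text{whenever $b-a\in\chi(H_K)\cap\Z_{>0}$}.
\]
We want the cocycle relation $z(a,c)=z(a,b)+z(b,c)$. It cannot be read off
directly: if $\zeta_p\in K$, no triangle has its three sides in $\chi(H_K)$.
There is, however, a Zariski dense set of \emph{quadrilaterals} with all four
sides in $\chi(H_K)$. This forces the identity
\[
z_{12}-z_{02}=z_{13}-z_{03}
\]
on the fourfold self-product. Merging the vertices $3$ and $1$ gives the
cocycle relation (Proposition~\ref{prop:four}).

A $1$-cocycle of the Herr complex is then just an extension of prismatic
$F$-crystals with a marked vector. It remains to see which extensions
$0\to T\to U\to\Z_p\to0$ arise in this way. This is decided by one ideal of
$\fkS$, the image of the Breuil--Kisin module of $U$. Parts (2) and (3) follow
by looking at this ideal after inverting $p$ and modulo $p$, respectively
(Lemma~\ref{lem:ideal}).

\medskip\noindent
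\textbf{Prismatic and syntomic cohomology.}
Proposition~\ref{prop:four} is also the heart of Theorems~B and~C of
\cite{DZ26}, and we include their deduction. Let $X_\cris$ and $X_\st$ be the
absolute prismatic site and the strict absolute logarithmic prismatic site of
$\calO_K$, and let $\calM$ be the $F$-crystal of $T$ on $X_\star$.

\begin{theoremB}
There is a natural isomorphism
$R\Gamma(X_\star,\calM)\simeq[\fkM\xrightarrow{\tau-1}N_\star]$ in $D(\Z_p)$.
\end{theoremB}

\begin{theoremC}
Suppose that $T$ is crystalline with Hodge--Tate weights $\geq0$, and let
$\calE_T$ be its reflexive $F$-gauge. Then, naturally in $D(\Z_p)$,
\[
R\Gamma(\calO_K^{\mathrm{Syn}},\calE_T)\simeq\calC^\cris_{\varphi,\tau}(T)
\simeq\bigl[\fkM/u\fkM\xrightarrow{\varphi-1}\fkM/u\fkM\bigr].
\]
\end{theoremC}

\medskip\noindent
\textbf{Some related works.}
The complex and the three theorems are due to Du and Zhao, as is the discovery
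that \eqref{eq:zero} is a \v{C}ech cocycle condition. The condition itself
comes from \cite{Zha25}. For the earlier complexes of Nekov\'a\v r and
Abhinandan, see \cite[Remarks~1.1--1.2]{DZ26}.

To prove Theorem~A, Du and Zhao introduce categories of
$(\varphi,\tau)$-modules. By estimates in a larger period ring, they show that
$\tau$ extends to a continuous Galois action
\cite[Lemma~4.7 and Proposition~4.8]{DZ26}. They then apply the theory of
$(\varphi,\widehat G)$-modules and its crystalline criterion, and obtain
surjectivity from \cite{CGM26}. The cocycle interpretation is a separate result
\cite[Proposition~5.6]{DZ26}, proved with Kedlaya--Liu cochains, exponential
coordinates and a rigidity lemma for power series. Here
Proposition~\ref{prop:four} and Lemma~\ref{lem:ideal} take the place of all
these steps. For Theorem~A we quote only the basic structure of the
self-products and the classification of $F$-crystals, from \cite{BS23,DL26}.
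Both are also inputs to \cite{DZ26}.

Some steps are taken over from \cite{DZ26}. The comparison of coefficients in
Lemma~\ref{lem:identity} occurs in the proof of their Theorem~3.11.
Proposition~\ref{prop:ext} is the usual dictionary between cocycles and
extensions, as in their Proposition~6.6, and injectivity follows from it in the
same way. The argument for Theorem~A(4) is that of their Proposition~6.15. Once
Proposition~\ref{prop:four} is known, we deduce Theorems~B and~C as they do.

In terms of extensions of $F$-crystals, Theorem~A(3) for $h=0$ is the exactness
theorem of \v{C}oupek--Gazaki--Marmora \cite{CGM26}. Rational exactness goes
back to Kisin \cite{Kis06}. In the crystalline case Min \cite{Min26} bounds the
cokernel uniformly, also by passing to a submodule of the Breuil--Kisin module
of $U$. We prove what we need of these results, but claim no novelty for
valuation counts such as Lemma~\ref{lem:ideal}; compare the work of Li--Liu
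\cite{LL22} on $u^\infty$-torsion.

\section{Notation}\label{sec:notation}

Throughout, $p$ is odd, $k$ is a perfect field of characteristic $p$, and $K$ is
a totally ramified extension of $W(k)[1/p]$ of finite degree $e$. Choose a
uniformizer $\pi$, with Eisenstein polynomial $E=E(u)$. The Frobenius of
$\fkS=W(k)[[u]]$ sends $u$ to $u^p$. Write $C$ for a completed algebraic closure
of $K$ and $A_{\inf}=W(\calO_C^\flat)$.

Choose compatible $p$-power roots $\widetilde\pi=(\pi_n)$ of $\pi$ and
compatible primitive roots of unity $\varepsilon=(\zeta_{p^n})$. We embed $\fkS$
in $A_{\inf}$ by $u\mapsto[\widetilde\pi]$. Let $K_\infty=\bigcup_nK(\pi_n)$,
$L=\bigcup_nK_\infty(\zeta_{p^n})$ and $H_K=\Gal(L/K_\infty)$. Let
$\tau\in\Gal(L/K)$ fix $\varepsilon$ and send $\widetilde\pi$ to
$\varepsilon\widetilde\pi$. The cyclotomic character $\chi$ has open image on
$H_K$, so there is $c\geq1$ with
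\[
\Sigma:=\chi(H_K)\cap\Z_{>0}\ \supset\ 1+p^c\N,
\qquad \N=\{0,1,2,\dots\}.
\]

\noindent
\textbf{Convention.} As in \cite{DZ26}, all functors are covariant and
$\Q_p(1)$ has Hodge--Tate weight $-1$. Morphisms of prisms are written in the
direction of the ring maps.

\section{Period rings and prismatic \texorpdfstring{$F$}{F}-crystals}
\label{sec:crystals}

\subsection{Self-products and the classification theorem}

The Breuil--Kisin prism $(\fkS,(E))$ is an object of $X_\cris$. With the log
structure generated by $u$, it is an object of $X_\st$. Let $A^{(m+1)}_\star$ be
its $(m+1)$-fold self-product in $X_\star$, with vertex maps
$p_0,\dots,p_m\colon\fkS\to A^{(m+1)}_\star$. A morphism out of
$A^{(m+1)}_\star$ is thus an $(m+1)$-tuple of morphisms out of $\fkS$. For
example, $(\mathrm{id},\mathrm{id})$ gives
$\aug\colon A^{(2)}_\star\to\fkS$. Put $u_j=p_j(u)$. We regard
$A^{(m+1)}_\star$ as an $\fkS$-algebra through $p_0$, so that $E=E(u_0)$. Being
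a bounded prism, it is $(p,E)$-adically complete and separated.

A \emph{Breuil--Kisin module} is a finite free $\fkS$-module $\fkM$ with a
semilinear map $\varphi\colon\fkM\to\fkM[1/E]$ whose linearization becomes
bijective after inverting $E$. It is \emph{effective} if
$\varphi(\fkM)\subset\fkM$. All $F$-crystals are finite locally free, and
$\calO$ denotes the unit $F$-crystal. We use the following two known results.

\begin{prop}\label{prop:known}
\leavevmode
\begin{enumerate}
\item The prism $\fkS$ covers the final object of the topos of $X_\star$.
Through $\fkM=\calM(\fkS)$, an $F$-crystal $\calM$ amounts to a Breuil--Kisin
module with a Frobenius-compatible isomorphism $p_1^*\fkM\simeq p_0^*\fkM$ over
$A^{(2)}_\star$ that satisfies the cocycle condition over $A^{(3)}_\star$.
\item The ring $A^{(2)}_\star$ is flat over $\fkS$. The ring
$A^{(m+1)}_\star/E$ is the $p$-completed divided power polynomial algebra over
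$\calO_K$ on the classes of $x_1,\dots,x_m$, where
\[
x_j=\frac{u_j-u_0}{E}\quad(\star=\cris),
\qquad
x_j=\frac{u_j/u_0-1}{E}\quad(\star=\st).
\]
\end{enumerate}
\end{prop}

For (1), see \cite[\S2]{BS23} and \cite[\S4.1 and \S5]{DL26}. For (2) with
$m=1$, see \cite[Propositions~2.2.8 and~2.3.1]{DL26}. The general case follows
because $A^{(m+1)}_\star$ is the completed tensor product over $\fkS$ of $m$
copies of $A^{(2)}_\star$; it is also in \cite[\S2]{GMW23}.

\begin{thm}[Bhatt--Scholze, Du--Liu]\label{thm:class}
The \'etale realization
$T(\calM)=(W(C^\flat)\otimes_{A_{\inf}}\calM(A_{\inf}))^{\varphi=1}$ is an
equivalence from $F$-crystals on $X_\star$ to lattices of type $\star$, and
\begin{equation}\label{eq:etale}
W(C^\flat)\otimes_{\Z_p}T(\calM)=W(C^\flat)\otimes_\fkS\fkM.
\end{equation}
The Hodge--Tate weights of $T(\calM)$ lie in $[a,b]$ if and only if
$E^b\fkM\subset\fkS\varphi(\fkM)\subset E^a\fkM$.
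\end{thm}

See \cite[Theorem~1.2]{BS23} and \cite[Theorems~4.1.10 and~5.0.18]{DL26}; a Tate
twist reduces the last assertion to $a=0$. The quasi-inverse of this
equivalence is not exact, so the theorem does not identify extension groups.

\subsection{Evaluation at integers}

Put $R=A^{(2)}_\st$ and $w=x_1\in R$. The unit $q=u_1/u_0=1+Ew$ satisfies
$\varphi(q)=q^p$ and $q\equiv1\bmod E$. Hence, for every $a\in\Z$,
\[
s_a\colon\fkS\longrightarrow R,\qquad u\longmapsto q^au_0,
\]
is a morphism in $X_\st$. Forgetting log structures, it is also a morphism in
$X_\cris$. So in both cases a tuple of integers gives a morphism
\[
s_{a_0,\dots,a_m}=(s_{a_0},\dots,s_{a_m})\colon A^{(m+1)}_\star\longrightarrow R.
\]

The inclusion $A^{(2)}_\star\subset R$ of Construction~A is $s_{0,1}$. The
inclusion $R\subset A_{\inf}$ sends $u_0$ to $[\widetilde\pi]$ and $q$ to
$[\varepsilon]$ (see \cite[Corollary~2.4.5]{DL26}). Therefore $\tau$ acts on $R$
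by $(u_0,q)\mapsto(qu_0,q)$, and $g\in H_K$ with $\chi(g)=n\in\Sigma$ acts by
$(u_0,q)\mapsto(u_0,q^n)$. These are automorphisms of $R$ in either site. Since
moreover $\aug(q)=1$, we have
\begin{equation}\label{eq:rules}
\tau\circ s_a=s_{a+1},\qquad g\circ s_a=s_{na},\qquad
\aug\circ\, s_a=\mathrm{id}.
\end{equation}

Let $\calM$ be an $F$-crystal on $X_\star$. A morphism of prisms $A\to B$
induces a semilinear map $\calM(A)\to\calM(B)$ commuting with $\varphi$, which
we denote by the same letter. In particular, $\tau$ and $g$ act on
$\calM(R)=R\otimes_\fkS\fkM$, the latter as $g\otimes1$. These are the operators
in Construction~A: they are the restrictions of the Galois action on
$\calM(A_{\inf})$ (see \cite[\S4.3 and \S5]{DL26}). For $m\in\fkM[1/E]$ we have
\[
(\tau-1)m=p_1m-p_0m\in\calM(A^{(2)}_\star)[1/E].
\]
This element satisfies \eqref{eq:zero}, both sides being $s_nm-s_0m$. As
$\varphi$ commutes with $\tau$ and $g$, Construction~A does define a complex.

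\section{The subscript-zero condition and \texorpdfstring{\v{C}ech}{Cech}
cocycles}

Fix an $F$-crystal $\calM$ on $X_\star$. For $y\in\calM(A^{(m+1)}_\star)$, write
\[
y(a_0,\dots,a_m)=s_{a_0,\dots,a_m}(y)\in\calM(R).
\]

\begin{lem}\label{lem:identity}
Let $S_1,\dots,S_m$ be infinite subsets of $\Z$. If $y(0,a_1,\dots,a_m)=0$ for
all $a=(a_j)\in S_1\times\dots\times S_m$, then $y=0$.
\end{lem}

\begin{proof}
Choosing a basis of $\fkM$ at the vertex $0$, we may assume
$y\in A^{(m+1)}_\star$. Write $y\equiv\sum_{\nu\in\N^m}b_\nu x^\nu/\nu!$ modulo
$E$, with $b_\nu\in\calO_K$ tending to $0$. We have
$q^{a_j}-1\equiv a_jEw\bmod E^2$. So modulo $E$, evaluation sends $x_j$ to
$\kappa a_jw$, where $\kappa=\pi$ if $\star=\cris$ and $\kappa=1$ if
$\star=\st$. The coefficient of $w^d/d!$ in $y(0,a_1,\dots,a_m)\bmod E$ is
therefore
\[
\kappa^d\sum_{|\nu|=d}\frac{d!}{\nu!}\,b_\nu a^\nu .
\]
This polynomial in $a$ vanishes on a product of infinite sets, so all $b_\nu$
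are zero. Thus $y=Ey'$. Since $E$ is a non-zero-divisor in $R$, the element
$y'$ satisfies the same hypothesis. By induction,
$y\in\bigcap_nE^nA^{(m+1)}_\star=0$.
\end{proof}

For $z\in\calM(A^{(2)}_\star)$, let $z_{ij}\in\calM(A^{(m+1)}_\star)$ be its
image under $(p_i,p_j)$. Then $z_{ij}(a_0,\dots,a_m)=z(a_i,a_j)$.

\begin{prop}\label{prop:four}
An element $z\in\calM(A^{(2)}_\star)$ lies in $N_\star$ if and only if
$z_{02}=z_{01}+z_{12}$ in $\calM(A^{(3)}_\star)$. In that case $\aug(z)=0$.
\end{prop}

\begin{proof}
We have $z=z(0,1)$ in $\calM(R)$, so by \eqref{eq:rules} the condition
\eqref{eq:zero} reads
\begin{equation}\label{eq:sum}
z(0,n)=\sum_{0\leq j<n}z(j,j+1)\qquad(n\in\Sigma).
\end{equation}
If $z_{02}=z_{01}+z_{12}$, then $z(0,j+1)=z(0,j)+z(j,j+1)$ for all $j$, and
\eqref{eq:sum} follows by induction.

Conversely, assume \eqref{eq:sum}. Applying $\aug$ gives $\aug(z)=n\aug(z)$ in
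$\fkM$ for all $n\in\Sigma$, so $\aug(z)=0$. Applying $\tau^a$ gives
$z(a,b)=\sum_{a\leq j<b}z(j,j+1)$ whenever $b-a\in\Sigma$. Now take
$a\in-p^c\N$ and $b\in1+p^c\N$. Both $b$ and $b-a$ lie in $\Sigma$, so
\[
z(a,b)-z(0,b)=\sum_{a\leq j<0}z(j,j+1),
\]
which does not depend on $b$. In other words, the element
\[
(z_{12}-z_{02})-(z_{13}-z_{03})\in\calM(A^{(4)}_\star)
\]
vanishes at $(0,a,b,b')$ for all $a\in-p^c\N$ and $b,b'\in1+p^c\N$. By
Lemma~\ref{lem:identity} it is zero. Applying the morphism
$(p_0,p_1,p_2,p_1)\colon A^{(4)}_\star\to A^{(3)}_\star$, we obtain
$z_{12}-z_{02}=z_{11}-z_{01}$. Finally, $z_{11}=p_1(\aug(z))=0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Since $\fkS$ covers the final object, $R\Gamma(X_\star,\calM)$ is computed by
the \v{C}ech--Alexander complex $\calM(A^{(\bullet+1)}_\star)$. By
Proposition~\ref{prop:four}, its good truncation in degrees $\leq1$ is
$[\fkM\xrightarrow{\tau-1}N_\star]$. It remains to quote, as in \cite{DZ26}, the
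theorem of Gao--Min--Wang that a finite locally free crystal on $X_\star$ has no
cohomology in degrees $\geq2$ \cite[Theorem~4.10]{GMW23}. (It follows by
$E$-adic d\'evissage from their two-term complex for Hodge--Tate crystals, which
they establish on both sites.)
\end{proof}

\section{Prismatic Herr complexes and the local conditions}

In this section we prove Theorem~A; Theorem~B is not used. Let $T=T(\calM)$,
and abbreviate $\calC=\calC^{\star,\fh}_{\varphi,\tau}(T)$. A sequence of
$F$-crystals is exact if its value on $\fkS$ is exact.

\begin{prop}\label{prop:ext}
In the category of $F$-crystals on $X_\star$, there are natural identifications
$H^0(\calC)=\Hom(\calO,\calM)$ and $H^1(\calC)=\Ext^1(\calO,\calM)$.
\end{prop}

\begin{proof}
We use Proposition~\ref{prop:known}(1). A morphism $\calO\to\calM$ is an element
$m\in\fkM$ with $\varphi(m)=m$ and $p_1m=p_0m$, that is, with $d^0m=0$.

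An extension $\calF$ of $\calO$ by $\calM$, with a chosen lift $v$ of $1$, has
$\calF(\fkS)=\fkM\oplus\fkS v$. Its Frobenius and descent isomorphism are
determined by
\begin{equation}\label{eq:ext}
\varphi(v)=v+\lambda,\qquad p_1v=p_0v+\mu,
\end{equation}
with $\lambda\in\fkM[1/E]$ and $\mu\in\calM(A^{(2)}_\star)$. Conversely, for any
such pair these formulas define a Breuil--Kisin module and an isomorphism
between its two pullbacks, since the matrices are block triangular. The cocycle
condition is $\mu_{02}=\mu_{01}+\mu_{12}$, which means $\mu\in N_\star$ by
Proposition~\ref{prop:four}. Compatibility with Frobenius is
$p_1\lambda+\mu=p_0\lambda+\varphi(\mu)$, which means $d^1(\lambda,\mu)=0$.

So pairs $(\calF,v)$ up to isomorphism are the $1$-cocycles of $\calC$.
Replacing $v$ by $v+m$ adds $d^0m$, and Baer sums correspond to sums of
cocycles.
\end{proof}

\begin{lem}\label{lem:ideal}
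Let $J\subset\fkS$ be an ideal not contained in $p\fkS$, and put
$J^\varphi=\fkS\varphi(J)$.
\begin{enumerate}
\item If $J^\varphi[1/E]=J[1/E]$, then $J$ contains a power of $p$.
\item If $E^hJ\subset J^\varphi$ with $0\leq eh<p-1$, then $J=\fkS$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Weierstrass preparation, each non-zero ideal of $\fkS[1/p]$ is generated
by a unique monic distinguished polynomial. If $F$ is this generator for
$J[1/p]$, then $\varphi(F)$ is the one for $J^\varphi[1/p]$. As $E$ is prime,
$\varphi(F)=E^nF$ for some $n\in\Z$. The lowest non-zero coefficients of $F$ and
$\varphi(F)$ have the same valuation, while $E(0)$ has valuation $1$. Hence
$n=0$. Then $p\deg F=\deg F$, so $F=1$.

(2) The image of $J$ in $k[[u]]$ is $(u^d)$ for some $d\geq0$. The hypothesis
gives $eh+d\geq pd$, so $d=0$ and $J$ contains a unit.
\end{proof}

\begin{proof}[Proof of Theorem A]
(1) By Proposition~\ref{prop:ext} and Theorem~\ref{thm:class},
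$H^0(\calC)=\Hom_{G_K}(\Z_p,T)=H^0(K,T)$. The realization is exact by
\eqref{eq:etale}, since $W(C^\flat)$ is faithfully flat over $\Z_p$. So
$\calF\mapsto T(\calF)$ defines a natural homomorphism
$\rho\colon H^1(\calC)\to H^1_\star(K,T)$. By full faithfulness, a splitting of
$T(\calF)$ comes from a splitting of $\calF$. Thus $\rho$ is injective.

(2) and (3). Let $0\to T\to U\to\Z_p\to0$ represent a class in
$H^1_\star(K,T)$. Evaluating the corresponding $F$-crystals on $\fkS$ gives a
complex of Breuil--Kisin modules
\[
\fkM\xrightarrow{\ \iota\ }\fkU\xrightarrow{\ f\ }\fkS,
\]
which by \eqref{eq:etale} becomes a split short exact sequence over
$W(C^\flat)$. In particular, the ideal $J=f(\fkU)$ is not contained in $p\fkS$.
We have $J^\varphi=f(\fkS\varphi(\fkU))$, so $J^\varphi[1/E]=J[1/E]$. By
Lemma~\ref{lem:ideal}(1), there are $n\geq0$ and $v\in\fkU$ with
\[
f(v)=p^n.
\]
Under the hypothesis of (3), the weights of $U$ are $\leq h$, so
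$E^h\fkU\subset\fkS\varphi(\fkU)$ and $E^hJ\subset J^\varphi$. By
Lemma~\ref{lem:ideal}(2), we can then take $n=0$. Both (2) and (3) will follow
once we show that $p^n[U]$ lies in the image of $\rho$.

First, $\iota$ identifies $\fkM$ with $\Ker f$. Indeed, $\Ker f$ is free, being
a second syzygy over a regular local ring of dimension two. It is a
Breuil--Kisin module because $\varphi\colon\fkS\to\fkS$ is flat, and it has the
same rank as $\fkM$. Let $D$ be the determinant of $\fkM\to\Ker f$ in some
bases. Then $p\nmid D$, since $\iota$ is injective over $C^\flat$. Since $\iota$
commutes with Frobenius, $\varphi(D)/D$ is a unit of $\fkS[1/E]$. By
Lemma~\ref{lem:ideal}(1), $D$ divides a power of the prime element $p$. So $D$
is a unit.

Now let $(\lambda,\mu)=d^0v$, computed in the Herr complex of $U$. Both
components are killed by $f$, because $f(v)=p^n$ is fixed by $\varphi$ and
$\tau$. As $\fkS[1/E]$, $A^{(2)}_\star$ and $R$ are flat over $\fkS$, the pair
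$(\lambda,\mu)$ is a $1$-cocycle of $\calC$. Let $\calF$ be its extension. By
\eqref{eq:ext}, the inclusion $\fkM\oplus\fkS v\subset\fkU$ is a morphism from
$\calF$ to the $F$-crystal of $U$. It induces the identity on $\calM$ and $p^n$
on $\calO$. Hence $T(\calF)$ is the pullback of $U$ along
$p^n\colon\Z_p\to\Z_p$, and $\rho[\calF]=p^n[U]$.

(4) Let $(\lambda,\mu)$ be a $1$-cocycle of $\calC$, with associated pair
$(\calF,v)$. The weights of $T(\calF)$ are those of $T$ together with $0$, so
they are $\geq0$. By Theorem~\ref{thm:class}, $\calF(\fkS)$ is effective, and
$\lambda=\varphi(v)-v$ lies in $\fkM$. The two complexes thus have the same term
in degree $0$ and the same $1$-cocycles.
\end{proof}

\begin{rem}
Du and Zhao also describe $H^1(\calC)$ by extensions of
$(\varphi,\tau)$-modules. This is the same dictionary. On $\fkM\oplus\fkS v$,
with $\varphi(v)=v+\lambda$ and $\tau(v)=v+\mu$, the axioms of
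\cite[Definition~4.5]{DZ26} say that $(\lambda,\mu)$ is a $1$-cocycle and that
$\mu$ dies under $R\xrightarrow{\aug}\fkS\to W(k)$. The last condition is
automatic, since $\aug(\mu)=0$. If $\fkM$ is effective, so is every such
extension, by the proof of (4).
\end{rem}

\section{The effective case and syntomic cohomology}

\begin{prop}\label{prop:modu}
If $\fkM$ is effective, then dropping $N_\star$ and reducing modulo $u$ gives a
quasi-isomorphism
$\calC^\star_{\varphi,\tau}(T)\to[\fkM/u\fkM\xrightarrow{\varphi-1}\fkM/u\fkM]$.
\end{prop}

\begin{proof}
The map is surjective with kernel $[u\fkM\to u\fkM\oplus N_\star\to N_\star]$.
It is enough to show that $1-\varphi$ is bijective on $u\fkM$ and on $N_\star$,
and for this that $\sum_{n\geq0}\varphi^n$ converges on both. On $u\fkM$ this
holds because $\varphi^n(u\fkM)\subset u^{p^n}\fkM$.

Let $I=(p,E)\subset A^{(2)}_\star$ and $P=\Ker(\aug)$. Then $P$ is stable under
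$\delta$, and $I\cap P=IP$ because $A^{(2)}_\star=\fkS\oplus P$. Modulo $I$, an
element $y\in P$ is a combination of divided powers $x_1^d/d!$ with $d\geq1$, so
$y^p\in I\cap P$. Hence $\varphi(y)=y^p+p\delta(y)\in IP$. Since
$\varphi(I)\subset I$, it follows that $\varphi^n(P)\subset I^nP$. By
Proposition~\ref{prop:four}, $N_\star$ lies in $P\otimes_\fkS\fkM$, and it is
closed in $\calM(A^{(2)}_\star)$ as the kernel of the continuous \v{C}ech
differential. So the series converges in $N_\star$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The second isomorphism is Proposition~\ref{prop:modu}. For the first, let
$S^\bullet$ be the $p$-completed \v{C}ech nerve of $\calO_K\to\calO_C$. Let
$M^n$ be the value of $\calM$ on the initial prism of $S^n$, and put
$\Fil^0M^n=\{y\in M^n:\varphi(y)\in M^n\}$. The construction of $\calE_T$ and
quasisyntomic descent give
\begin{align*}
R\Gamma(X_\cris,\calM)&\simeq\Tot M^\bullet,\\
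R\Gamma(\calO_K^{\mathrm{Syn}},\calE_T)&\simeq
\Tot\,\fib\bigl(\varphi-1\colon\Fil^0M^\bullet\to M^\bullet\bigr)
\end{align*}
(see \cite[Remark~5.5.18, Example~6.1.7, Lemma~6.6.10 and the proof of
Theorem~6.6.13]{Bha22}). Since $\calM$ is effective, $\Fil^0M^n=M^n$. Syntomic
cohomology is therefore the fibre of $\varphi-1$ on $R\Gamma(X_\cris,\calM)$.
The isomorphism of Theorem~B commutes with $\varphi$, which is an endomorphism
of the abelian sheaf $\calM$. So this fibre is $\calC^\cris_{\varphi,\tau}(T)$.
\end{proof}

\begin{thebibliography}{GMW23}

\bibitem[Bha22]{Bha22}
B.~Bhatt, \emph{Prismatic $F$-gauges}, lecture notes, Princeton University,
2022.

\bibitem[BK90]{BK90}
S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The
Grothendieck Festschrift, Vol.~I, Progr. Math. 86, Birkh\"auser, 1990,
333--400.

\bibitem[BS23]{BS23}
B.~Bhatt and P.~Scholze, \emph{Prismatic $F$-crystals and crystalline Galois
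representations}, Camb. J. Math. \textbf{11} (2023), 507--562.

\bibitem[\v{C}GM26]{CGM26}
P.~\v{C}oupek, E.~Gazaki and A.~Marmora, \emph{Exactness property of
Breuil--Kisin functors and Bloch--Kato Selmer groups}, arXiv:2603.26035.

\bibitem[DL26]{DL26}
H.~Du and T.~Liu, \emph{A prismatic approach to $(\varphi,\hat G)$-modules and
$F$-crystals}, J. Eur. Math. Soc. \textbf{28} (2026), 2581--2636;
arXiv:2107.12240.

\bibitem[DZ26]{DZ26}
H.~Du and L.~Zhao, \emph{A prismatic Herr complex for Bloch--Kato Selmer
groups}, arXiv:2611.37653.

\bibitem[GMW23]{GMW23}
H.~Gao, Y.~Min and Y.~Wang, \emph{Hodge--Tate prismatic crystals and Sen
theory}, arXiv:2311.07024.

\bibitem[Her98]{Her98}
L.~Herr, \emph{Sur la cohomologie galoisienne des corps $p$-adiques}, Bull. Soc.
Math. France \textbf{126} (1998), 563--600.

\bibitem[Kis06]{Kis06}
M.~Kisin, \emph{Crystalline representations and $F$-crystals}, Algebraic
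geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006, 459--496.

\bibitem[LL22]{LL22}
S.~Li and T.~Liu, \emph{On the $u^\infty$-torsion submodule of prismatic
cohomology}, arXiv:2204.03411.

\bibitem[Min26]{Min26}
Y.~Min, \emph{Congruences of first syntomic cohomology groups and Bloch--Kato
Selmer groups}, arXiv:2605.09987.

\bibitem[Zha25]{Zha25}
L.~Zhao, \emph{Herr complex of $(\varphi,\tau)$-modules}, 2025.

\end{thebibliography}

\end{document}
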